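\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\boldsymbol{\rm F}}
\newcommand{\J}{\boldsymbol{\rm J}}
\newcommand{\E}{\boldsymbol{\rm E}}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\id}{{\rm id}}
\newcommand{\Rat}{{\rm Rat}}

\begin{document}

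\title[Completely invariant Julia sets]{Recurrence and the completely invariant \\ Julia set of a rational semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stankewitz, Sugawa and Sumi, amending a conjecture of Hinkkanen and Martin, conjectured that the completely invariant Julia set of a rational semigroup containing two maps with different Julia sets is the sphere, a circle or a circular arc. We show that this is false, and we determine exactly which rational maps belong to some counterexample: those with a parabolic cycle or an attracting cycle of non-zero multiplier. Counterexamples fill an open set of pairs of maps of any given degrees. The positive half of the result uses recurrence to make a measure invariant under certain pull-backs, which prevents it from charging a wandering set.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}\label{S:intro}

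The subject of this paper is the shape of a closed set that is completely invariant under several rational maps at once. Throughout, a \emph{rational semigroup} is a semigroup, under composition, of rational maps of $\sph$ of degree at least $2$. It need not be finitely generated. We write $\J(f)$ and $\F(f)$ for the Julia set and the Fatou set of a map $f$.
\smallskip

The Julia set of a rational semigroup $S$, introduced by Hinkkanen--Martin \cite{HM}, is backward invariant but usually not forward invariant. To retain both kinds of invariance, one considers the \emph{completely invariant Julia set} $\E(S)$. This is the smallest closed set $E$ with at least three points such that $h^{-1}(E)=E$ for every $h\in S$. It contains $\J(h)$ for each $h\in S$, and it equals these sets if they all coincide.
\smallskip

When they do not coincide, complete invariance is a strong constraint. Stankewitz \cite{St1} proved that $\E(S)=\sph$ if $S$ contains two polynomials with different Julia sets. Blaschke products give examples in which $\E(S)$ is a circle. Hinkkanen and Martin conjectured that $\E(S)$ must be the sphere or a simple closed curve (see \cite{St2, SSS}). Stankewitz--Sugawa--Sumi then found examples in which it is a segment, and amended the conjecture. Let us call a subset of $\sph$ \emph{round} if it is the whole sphere, a circle, or a non-degenerate closed arc of a circle.

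\begin{conjecture}[Conjecture~1.3 of \cite{SSS}]\label{Cj:SSS}
If a rational semigroup $S$ contains two maps with different Julia sets, then $\E(S)$ is round.
\end{conjecture}

To our knowledge, this has been open since 2004. The answer turns out to depend on the following property.

\begin{definition}\label{D:diss}
A cycle with multiplier $\lambda$ is \emph{linearly attracting} if $0<|\lambda|<1$. A rational map of degree at least $2$ is \emph{dissipative} if it has a linearly attracting cycle or a parabolic cycle.
\end{definition}

The basins of such cycles make up the part of the Fatou set on which the grand orbit relation is discrete; see McMullen--Sullivan \cite{McS}. Our main result is

\begin{theorem}\label{T:main}
Let $f$ be a rational map of degree at least $2$. Conjecture~\ref{Cj:SSS} holds for every rational semigroup containing $f$ if and only if $f$ is not dissipative.
\end{theorem}

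Each implication has a more precise form. The first shows that the failure of the conjecture is not confined to special maps. Let $\Rat_d$ denote the space of rational maps of degree $d$.

\begin{theorem}\label{T:counter}
In each of the following situations, the two generators of $S$ have disjoint Julia sets and $\E(S)$ is disconnected. In particular, $\E(S)$ is not round.
\begin{enumerate}[label=$(\alph*)$]
 \item\label{I:conj} $S=\langle f, M\circ g\circ M^{-1}\rangle$, where $f$ and $g$ are any dissipative maps and $M$ lies in a suitable non-empty open set of M\"obius transformations.
 \item\label{I:open} $S=\langle f,g\rangle$, where $d,e\geq 2$ are arbitrary and $(f,g)$ lies in a suitable non-empty open subset of $\Rat_d\times\Rat_e$.
\end{enumerate}
\end{theorem}

Example~\ref{Ex:cantor} gives two explicit quadratic maps for which $\E(S)$ is a Cantor set. The construction is an adaptation of Klein's combination theorem for discrete groups (see \cite{Maskit}). Bullett \cite{Bullett} had earlier adapted that theorem to covering correspondences. The harder implication of Theorem~\ref{T:main} is contained in

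\begin{theorem}\label{T:rigid}
Let $S$ be a rational semigroup such that $\E(S)$ is not round, and let $f\in S$. Then:
\begin{enumerate}[label=$(\alph*)$]
 \item\label{I:basins} Every point of $\E(S)\setminus\J(f)$ lies in the basin of a linearly attracting or parabolic cycle of $f$.
 \item\label{I:equal} If $f$ is not dissipative, then $\J(g)=\E(S)$ for every $g\in S$.
\end{enumerate}
\end{theorem}

Note that part~\ref{I:equal} places a condition on just \textbf{one} element of $S$. Part~\ref{I:basins} gives $\E(S)=\J(f)$ for that element, and the main obstacle lies in what remains. A second map $g$ could be dissipative, and $\J(f)$ could pass through one of its basins, where nothing is recurrent under $g$.
\smallskip

Our way around this obstacle has a parallel in Londhe's work \cite{Londhe} on recurrence for correspondences. The idea there is that a measure which is invariant under \emph{pull-back} satisfies inequalities between the masses of a set and of its images, and that these suffice to exclude wandering. In our setting, a measure that is invariant under pull-back by a map of the form $v\circ g^N$ gives mass at most $(\deg g)^{-N}$ to a wandering disc of $g$ (Lemma~\ref{L:mass}). We show that, for each $N$, the measure of maximal entropy of $f$ is invariant under some such pull-back. Its support $\J(f)$ must then avoid all the wandering discs of $g$.
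\smallskip

The required invariance is itself obtained from recurrence. Typical boundary orbits of a Fatou component return frequently to places where inverse branches exist on a disc of definite size. This yields many local symmetries of $\J(f)$, and by a theorem of Levin \cite{Levin} they must repeat. On attracting basins, this method goes back to Levin--Przytycki \cite{LP}; see \cite{DFG, JX} for later developments. It does not apply as it stands to a Siegel disc, where $f$ acts by a rotation. There we build expanding maps of the circle out of several elements of $S$ (Lemma~\ref{L:siegel}).
\smallskip

We record two consequences.

\begin{corollary}\label{C:pcf}
Conjecture~\ref{Cj:SSS} holds for every rational semigroup that contains a postcritically finite map.
\end{corollary}

\begin{corollary}\label{C:moebius}
Let $f$ and $g$ be rational maps of degree at least $2$. The set of M\"obius transformations $M$ for which $\E(\langle f, M\circ g\circ M^{-1}\rangle)\neq\sph$ has non-empty interior if $f$ and $g$ are both dissipative. Otherwise it is nowhere dense.
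\end{corollary}

\section{Fundamental definitions}\label{S:def}

We fix here the terminology concerning invariant sets and measures. On $\sph$, balls $B(z,r)$ and norms of derivatives $\|h'\|$ refer to the spherical metric.

\subsection{Invariant sets and wandering sets}

A set $K$ is \emph{completely invariant} under $h$ if $h^{-1}(K)=K$. A non-constant rational map is open and finite-to-one, so taking preimages commutes with taking closures, boundaries and derived sets. We write $K'$ for the derived set of $K$.
\smallskip

Given a rational semigroup $S$, let $\sim_S$ be the equivalence relation generated by the pairs $(z,h(z))$, $h\in S$. For $S=\langle f\rangle$ we write $\sim_f$. Thus $x\sim_f y$ if and only if $f^m(x)=f^n(y)$ for some $m,n\geq 0$.

\begin{definition}
An open set is \emph{wandering} for $S$ (resp., for $f$) if no two distinct points of it are equivalent under $\sim_S$ (resp., $\sim_f$).
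\end{definition}

Part~\ref{I:perfect} of the next lemma is known (cf.\ \cite{St1}). We include the short proof.

\begin{lemma}\label{L:basic}
Let $S$ be a rational semigroup and $E=\E(S)$. Then:
\begin{enumerate}[label=$(\alph*)$]
 \item\label{I:perfect} $E$ is perfect, and it is either $\sph$ or nowhere dense.
 \item\label{I:avoid} $E$ is disjoint from every wandering open set of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $f\in S$. The set $E'$ is closed, completely invariant and contains $\J(f)$. Hence $E'=E$. If $E\neq\sph$ had interior points, then $\partial E$ would be an infinite, closed, completely invariant proper subset of $E$, which is impossible. This proves \ref{I:perfect}.

The $\sim_S$-class of a point of $\J(f)$ is an infinite completely invariant subset of $E$, so it is dense in $E$. As $E$ is perfect, an open set meeting $E$ contains infinitely many points of this class. This proves \ref{I:avoid}.
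\end{proof}

\subsection{Pull-backs of measures}

For a non-constant rational map $h$ and a Borel probability measure $\nu$, define the probability measure $h^{\#}\nu$ by
\[
 \int\varphi\,d(h^{\#}\nu)=\frac{1}{\deg h}\int\sum_{h(z)=w}\varphi(z)\,d\nu(w),
\]
where preimages are counted with multiplicity. We have $(h_1\circ h_2)^{\#}=h_2^{\#}h_1^{\#}$ and $h_*h^{\#}\nu=\nu$. If $\nu$ has no atoms, neither does $h^{\#}\nu$.

\begin{result}[Freire--Lopes--Ma\~n\'e \cite{FLM}, Lyubich \cite{Lyubich}]\label{R:FLM}
If $\deg f\geq 2$, there is exactly one non-atomic Borel probability measure $\mu_f$ with $f^{\#}\mu_f=\mu_f$. Its support is $\J(f)$.
\end{result}

In particular $\mu_{f^n}=\mu_f$. Also, $k^{\#}\mu_f=\mu_f$ for every non-constant rational map $k$ that commutes with $f$. The following inequality plays the role that the inequalities of \cite[Section~5]{Londhe} play in that paper.

\begin{lemma}\label{L:mass}
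Let $U$ be a wandering open set of $g$, let $v$ be a non-constant rational map, and let $\mu$ be a probability measure with $(v\circ g^N)^{\#}\mu=\mu$. Then $\mu(U)\leq(\deg g)^{-N}$.
\end{lemma}

\begin{proof}
Put $\nu=v^{\#}\mu$, so that $\mu=(g^N)^{\#}\nu$. Since $g^N$ is injective on $U$, we have $\mu(U)=(\deg g)^{-N}\nu(g^N(U))$.
\end{proof}

\section{Analytic and ergodic preliminaries}\label{S:prelim}

Nothing in this section is new. We use the classical theory of a rational map $f$ freely; see \cite{Milnor, McS}. Repelling periodic points are dense in $\J(f)$. Every component of $\F(f)$ is eventually periodic, and finitely many are periodic. A periodic component is a Siegel disc, a Herman ring, or a component of the immediate basin of a superattracting, linearly attracting or parabolic cycle.
\smallskip

If $p$ is a repelling fixed point of $f$ with multiplier $\lambda$, a \emph{Poincar\'e function} at $p$ is a meromorphic function $P$ on $\C$ with
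\[
 P(0)=p,\qquad \|P'(0)\|\neq 0,\qquad P(\lambda z)=f(P(z)).
\]
It always exists, and it omits at most two values. We shall apply to it the following

\begin{result}[Bergweiler--Eremenko, \cite{BE}]\label{R:BE}
Let $P$ be a non-constant meromorphic function on $\C$. If the preimage under $P$ of some four-point set is contained in $\R$, then $P(\R)$ is contained in a circle.
\end{result}

Let $V$ be a Fatou component and $\omega_z$ the harmonic measure on $\partial V$ seen from $z\in V$. These measures have no atoms. By Harnack's inequality they are mutually absolutely continuous, and $z\mapsto\omega_z$ is continuous in total variation. If a rational map $h$ maps $V$ properly onto itself, then
\begin{equation}\label{E:harm}
 h_*\omega_z=\omega_{h(z)}.
\end{equation}
Finally, if $z\mapsto\omega_z(A)$ is constant for a Borel set $A$, then the constant is $0$ or $1$. This is because the function tends to $0$ or $1$ along almost every Brownian path as it exits $V$.
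\smallskip

We need two results from ergodic theory. Recall that an $f$-invariant probability measure is \emph{exact} if every Borel set that agrees, for each $n$, with a set of the form $f^{-n}(A_n)$ up to a null set has measure $0$ or $1$.

\begin{result}[Rokhlin \cite{Rokhlin}, Ruelle \cite{Ruelle}]\label{R:RR}
A non-atomic exact invariant probability measure $m$ of a rational map $f$ is ergodic and has positive entropy. Consequently, $\int\log\|f'\|\,dm>0$.
\end{result}

\begin{result}[Lasota--Yorke \cite{LaY}, Li--Yorke \cite{LiY}]\label{R:LY}
Let $T$ be a self-map of the circle. Suppose that the circle is partitioned into finitely many arcs, on each of which $T$ agrees with a $C^2$ map of the closed arc, and that $\inf|T'|>1$. Then $T$ has an ergodic invariant probability measure that is absolutely continuous with respect to length.
\end{result}

\section{Examples}\label{S:examples}

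In this section we construct the counterexamples. The first lemma is Klein's ping-pong argument, with grand orbits in place of group orbits.

\begin{lemma}\label{L:klein}
Let $U_i$ be a wandering open set of $f_i$, where $\deg f_i\geq 2$, $i=1,2$. Suppose that $U_1\cup U_2=\sph$, and let $S=\langle f_1,f_2\rangle$. Then $\E(S)$ is disjoint from $U_1\cap U_2$ and is disconnected, and $\J(f_1)\cap\J(f_2)=\emptyset$.
\end{lemma}

\begin{proof}
Let $x\in U_1\cap U_2$ and $y\sim_S x$, $y\neq x$. Choose a shortest chain $x=x_0,x_1,\dots,x_n=y$ in which consecutive points are equivalent under $\sim_{f_1}$ or $\sim_{f_2}$. Then consecutive points are distinct and the two relations alternate. Say $x_0\sim_{f_1}x_1$. As $U_1$ is wandering, $x_1\notin U_1$, and hence $x_1\in U_2$. In the same way $x_2\notin U_2$, hence $x_2\in U_1$, and so on. Thus $y\notin U_1\cap U_2$.

So $U_1\cap U_2$ is wandering for $S$. By Lemma~\ref{L:basic}, $\E(S)$ is contained in the union of the disjoint closed sets $\sph\setminus U_1$ and $\sph\setminus U_2$. The same lemma, applied to $\langle f_i\rangle$, gives $\J(f_i)\subseteq\sph\setminus U_i$. Hence $\E(S)$ meets both sets.
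\end{proof}

\begin{example}\label{Ex:cantor}
Two quadratic rational maps with disjoint Julia sets that generate a semigroup whose completely invariant Julia set is a Cantor set.
\end{example}

\noindent Let
\[
 f(z)=6z-\frac1z,\qquad \iota(z)=3+\frac{1}{z-3},\qquad g=\iota\circ f\circ\iota,\qquad S=\langle f,g\rangle.
\]
Distinct points $x,y\in\C^*$ have the same image under $f$ only if $xy=-1/6$. So $f$ is injective on $\{|z|>1\}$, and $|f(z)|>5|z|$ there. It follows that $\{1<|z|<5\}$ is wandering for $f$, and so is its subset $U_1=\{|z-3|<2\}$. Since $\iota$ is an involution, $U_2=\iota(U_1)=\sph\setminus\{|z-3|\leq 1/2\}$ is wandering for $g$. By Lemma~\ref{L:klein}, $\J(f)\cap\J(g)=\emptyset$, and $\E(S)$ avoids the annulus $\{1/2<|z-3|<2\}$.

The circle $\R\cup\{\infty\}$ is completely invariant under $f$ and $g$, and both act on it as double coverings. Hence $\E(S)$ is a proper subset of this circle. Its boundary relative to the circle is non-empty, closed and completely invariant. That boundary is infinite, since each point of the circle has $2^n$ preimages under $f^n$. So it equals $\E(S)$. Being perfect and nowhere dense in the circle, $\E(S)$ is a Cantor set. \hfill$\blacktriangleleft$
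\medskip

For general dissipative maps, wandering discs are supplied by the next lemma.

\begin{lemma}\label{L:wander}
Let $A$ be a periodic component of $\F(f)$ in the basin of a linearly attracting or parabolic cycle. Then every point of $A$ outside a closed discrete subset of $A$ is the centre of a wandering disc of $f$.
\end{lemma}

\begin{proof}
Let $p$ be the period of $A$. The Koenigs or Fatou coordinate is a non-constant holomorphic function $\kappa:A\to\C$ with $\kappa\circ f^p=\lambda\kappa$, $0<|\lambda|<1$, or with $\kappa\circ f^p=\kappa+1$. If $x,y\in A$ and $f^m(x)=f^n(y)$, then $m\equiv n$ modulo $p$. Increasing $m$ and $n$ by the same amount, we may take both to be multiples of $p$. Thus $\kappa(x)\in\lambda^{\Z}\kappa(y)$ in the first case, and $\kappa(x)\in\kappa(y)+\Z$ in the second.

Discard the zeros of $\kappa$ and of $\kappa'$. About each remaining point there is a disc $U$ such that $\kappa$ is injective near $\overline U$ and
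\begin{equation}\label{E:small}
 |\lambda|\max\nolimits_{\overline U}|\kappa|<\min\nolimits_{\overline U}|\kappa|
 \qquad\text{or, respectively,}\qquad {\rm diam}\,\kappa(U)<1.
\end{equation}
Such a disc is wandering.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:counter}]
Let $D_1$ and $D_2$ be wandering discs of $f$ and $g$. The M\"obius transformations $M$ with $M(\sph\setminus D_2)\subseteq D_1$ form a non-empty open set. For each of them, Lemma~\ref{L:klein} applies with $U_1=D_1$ and $U_2=M(D_2)$. This proves \ref{I:conj}.

For \ref{I:open}, start with maps of degrees $d$ and $e$ that have linearly attracting fixed points. Choose $D_1,D_2$ as in the proof of Lemma~\ref{L:wander}, and $M$ as above. The multiplier and the normalized Koenigs coordinate depend continuously on the map. Hence injectivity of $\kappa$ on the disc and the first inequality in \eqref{E:small} persist under small perturbations. The same sets $U_1,U_2$ therefore serve for all pairs close to $(f,M\circ g\circ M^{-1})$.
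\end{proof}

\section{Essential lemmas}\label{S:lem}

We now prepare for the proof of Theorem~\ref{T:rigid}. In this section $S$ is a rational semigroup and $E=\E(S)$. We call $x\in E$ \emph{ruled} if some neighbourhood of $x$ carries a nowhere vanishing holomorphic vector field such that every real trajectory meeting $E$ is contained in $E$.

\begin{lemma}\label{L:ruled}
If $E$ has a ruled point, then $E$ is round.
\end{lemma}

\begin{proof}
We may assume that $E\neq\sph$. Fix $f\in S$.
\medskip

\noindent\textbf{Step 1.} \emph{Straightening $E$ by a Poincar\'e function.}

\noindent Let $Z\subsetneq E$ be the closed set of points of $E$ that are not ruled. For $h\in S$, the sets $h^{-1}(Z)$ and $Z$ can differ only at critical points of $h$. So $Z'$ is completely invariant. As $Z'\neq E$, it has at most two points. Hence $\J(f)\not\subseteq Z$, and some repelling periodic point $p$ of $f$ is ruled. Replacing $f$ by an iterate, we assume that $p$ is fixed, with multiplier $\lambda$ and Poincar\'e function $P$. The closed set $\Lambda=P^{-1}(E)$ satisfies $0\in\Lambda=\lambda\Lambda$.

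Let $\xi(z)\,\partial/\partial z$ be the pull-back by $P$ of the given vector field at $p$. After a linear change of $z$ we have $\xi(0)=1$. The real flows of the fields $(\lambda/|\lambda|)^n\xi(\lambda^{-n}z)\,\partial/\partial z$ preserve $\Lambda$ on discs that exhaust $\C$. Along a sequence of $n$ with $(\lambda/|\lambda|)^n\to1$, these fields converge to $\partial/\partial z$. Thus the closed group
\[
 H=\{b\in\C:\Lambda+b=\Lambda\}
\]
contains $\R$. We also have $\lambda H=H$, and $H\neq\C$ because $E\neq\sph$. This forces $\lambda\in\R$. It also forces $H=\R$, since for non-real $b$ the sets $\R+\lambda^{-n}b\Z$ have dense union. Therefore
\[
 \Lambda=\R+iY,\qquad 0\in Y=\lambda Y,
\]
where $Y\subset\R$ is closed and, by Lemma~\ref{L:basic}, nowhere dense.

Suppose that $\tau(z)=az+b$ satisfies $\tau(\Lambda)=\Lambda$. Then so does $\lambda\tau(\lambda^{-1}\tau^{-1}(z))=z+(\lambda-1)b$. Hence
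\begin{equation}\label{E:breal}
 a\Lambda+b=\Lambda\ \Longrightarrow\ b\in\R.
\end{equation}

\noindent\textbf{Step 2.} \emph{Proving that $Y=\{0\}$.}

\noindent Suppose not. Then $0$ is an accumulation point of $Y$. Let $h\in S\cup\{\id\}$, and let $h(P(z))=P(w)$, where $z$ is not critical for $h\circ P$ and $w$ is not critical for $P$. We claim that
\begin{equation}\label{E:realiff}
 z\in\R\iff w\in\R.
\end{equation}
Let $\tau$ be the biholomorphic germ with $\tau(z)=w$ and $h\circ P=P\circ\tau$. Both $\tau$ and $\tau^{-1}$ map points of $\Lambda$ to points of $\Lambda$. As $Y$ is totally disconnected, they map horizontal segments contained in $\Lambda$ into horizontal lines. If $z$ is real, the real-analytic function ${\rm Im}\,\tau'$ vanishes on horizontal segments that accumulate at the one through $z$. So $\tau'$ is a real constant. If $w$ is real, we reach the same conclusion using $\tau^{-1}$. In either case $\tau$ is affine and $h\circ P=P\circ\tau$ on all of $\C$, whence $\tau(\Lambda)=\Lambda$. By \eqref{E:breal}, $\tau$ has real coefficients. This proves \eqref{E:realiff}.

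Let $K$ be the closure of $P(\R)$, and let $h\in S$. The maps $P$ and $h\circ P$ have countably many critical points, and $P$ omits at most two values. So \eqref{E:realiff} shows that, for all but countably many $x\in\R$, the image and all the preimages of $P(x)$ under $h$ lie in $P(\R)$. Since $h$ is continuous and open, $h^{-1}(K)=K$. Thus $K=E$.

Now take a disc $D$ that meets $\Lambda$ but not $\R$. The open set $P(D)$ meets $K$, so it contains $P(w)$ for all $w$ in some real interval. Choose such a $w$ for which $P(w)$ is not a critical value of $P$. This contradicts \eqref{E:realiff} with $h=\id$.
\medskip

\noindent\textbf{Step 3.} \emph{Conclusion.}

\noindent We have $P^{-1}(E)=\R$. By Result~\ref{R:BE}, $P(\R)$ lies in a circle. Since $E$ is perfect and $P$ omits at most two values, $E$ is the closure of the connected set $P(\R)$. So $E$ is round.
\end{proof}

A \emph{symmetry} of $E$ is an injective holomorphic map $\sigma$ on an open set $U$ with $\sigma^{-1}(E)=E\cap U$. The next lemma is a form of Levin's theorem \cite{Levin}. We deduce it from Lemma~\ref{L:ruled} by his rescaling argument.

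\begin{lemma}\label{L:levin}
Suppose that $E$ is not round and that $E=\J(f)$ for some $f\in S$. Let $\sigma_j$ be symmetries of $E$ on a disc meeting $E$, converging locally uniformly to an injective map. Then the sequence $\{\sigma_j\}$ is eventually constant.
\end{lemma}

\begin{proof}
The disc contains a repelling periodic point of $f$, which we may take to be fixed. Let $\lambda$, $P$ and $\Lambda=P^{-1}(E)$ be associated with it. Suppose that the conclusion fails. Along a subsequence, the maps $\tau_j=P^{-1}\circ\sigma_{j+1}^{-1}\circ\sigma_j\circ P$ are then defined on a fixed disc about $0$, differ from the identity, and converge to it. They and their inverses preserve $\Lambda$, and the same holds for $\tau_{j,n}(z)=\lambda^n\tau_j(\lambda^{-n}z)$. After passing to a further subsequence, we are in one of three cases.
\begin{enumerate}[label=(\roman*)]
 \item $\tau_j(0)\neq0$ for all $j$. Choose $n_j\to\infty$ with $1\leq|\lambda^{n_j}\tau_j(0)|<|\lambda|$. A subsequence of $\tau_{j,n_j}$ converges to $z+b$ with $b\neq0$. So the closed group of translations preserving $\Lambda$ contains every $\lambda^{-n}b$. It therefore contains a line.
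 \item $\tau_j(0)=0$ and $\tau_j'(0)\neq1$ for all $j$. Letting $n\to\infty$ gives $\tau_j'(0)\Lambda=\Lambda$. So the closed group $\{a\in\C^*:a\Lambda=\Lambda\}$ is not discrete, and it contains a one-parameter subgroup.
 \item For some $j$, $\tau_j(z)=z+cz^{m+1}+\cdots$ with $c\neq0$ and $m\geq1$. Then
 \[
  \tau_{j,n}(z)=z+c\lambda^{-nm}z^{m+1}+O(|\lambda|^{-n(m+1)}).
 \]
 Let $n\to\infty$ in such a way that $(\lambda/|\lambda|)^n\to1$. For $s\in[-1,1]$, the iterate of $\tau_{j,n}$ of order $\lfloor s|\lambda|^{nm}\rfloor$ converges near $0$ to the time-$s$ map of $cz^{m+1}\partial/\partial z$. So this flow preserves $\Lambda$ near $0$.
\end{enumerate}
Since $0$ is not isolated in $\Lambda$, each case gives a ruled point of $E$. This contradicts Lemma~\ref{L:ruled}.
\end{proof}

We shall produce symmetries by recurrence. As we need to follow words in several maps, we make the following

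\begin{definition}\label{D:system}
An \emph{orbit system} consists of an ergodic measure-preserving transformation $T$ of a standard probability space $(X,m)$, a measurable map $\pi:X\to E$, and a measurable map $x\mapsto h_x\in S$ with finitely many values, such that $\pi(Tx)=h_x(\pi x)$. We write $h_x^n=h_{T^{n-1}x}\circ\dots\circ h_x$. The \emph{exponent} of the system is
\[
 \chi=\int\log\|h_x'(\pi x)\|\,dm(x)\in[-\infty,\infty).
\]
A number $t>0$ is \emph{$\delta$-good} for $x$ if, for some $n$, the map $h^n_x$ has an inverse branch $\psi$ on $B(\pi T^nx,\delta)$ that sends the centre to $\pi x$ and satisfies
\begin{equation}\label{E:good}
 \delta e^{-t}\leq\|\psi'\|\leq e^{-t}.
\end{equation}
We call $x$ \emph{typical} if, for some $\delta>0$, the set of its $\delta$-good numbers has lower density at least $3/4$ in $(0,\infty)$.
\end{definition}

The first half of the next proof is Pesin's construction of inverse branches, as used for rational maps by Ledrappier \cite{Led}.

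\begin{lemma}\label{L:typical}
If $\chi>0$, then $m$-almost every point is typical.
\end{lemma}

\begin{proof}
Let $L>1$ bound all the functions $\|h_x'\|$. The second derivatives of the maps $h_x$ are also bounded. Hence there is a $c>0$ with the following property. If $h$ is one of these maps, $a=\|h'(z)\|$ and $0<r\leq ca^2$, then $h$ has an inverse branch on $B(h(z),r)$ that sends $h(z)$ to $z$, and the norm of its derivative is within a factor $\exp(r/(ca^2))$ of $1/a$.

Let $(\widehat X,\widehat m,\widehat T)$ be the natural extension. For $\widehat x=(x_0,x_{-1},\dots)$, put $a_j=\|h'_{x_{-j}}(\pi x_{-j})\|$. Almost surely $n^{-1}\log(a_1\cdots a_n)\to\chi$, and hence $\log a_j=o(j)$. So there is a measurable choice of $r=r(\widehat x)\in(0,1)$ with
\[
 \sum_{j\geq1}\frac{2r}{c\,a_1\cdots a_{j-1}\,a_j^2}\leq\log2.
\]
By induction on $n$, the inverse branch along $\pi x_0,\dots,\pi x_{-n}$ exists on $B(\pi x_0,r)$, and the norm of its derivative is within a factor $2$ of $(a_1\cdots a_n)^{-1}$. Indeed, the image of the previous branch lies in a ball of radius $2r/(a_1\cdots a_{n-1})$, and the logarithms of the successive distortion factors are bounded by the terms of the series.

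Fix $\delta\leq1/(4L)$ such that $\widehat m\{r<\delta\}<\chi/(4\log L)$. By the ergodic theorem, almost every $\widehat x$ returns to $\{r\geq\delta\}$ at all times outside a set of density less than $\chi/(4\log L)$. Write $x=x_0$ and $D_n=\|(h^n_x)'(\pi x)\|$. For $t>0$, let $n(t)$ be the least $n$ with $D_n\geq2e^t$. Almost surely $n(t)/t\to1/\chi$. Since $D_n\leq LD_{n-1}$, we have $D_{n(t)}<2Le^t$, and each value of $n(t)$ is taken on an interval of length at most $\log L$. Therefore the numbers $t$ with $r(\widehat T^{n(t)}\widehat x)<\delta$ have upper density at most $1/4$. All other $t$ are $\delta$-good.
\end{proof}

\begin{lemma}\label{L:match}
Suppose that $E$ is not round and that $E=\J(f)$ for some $f\in S$. Let $x$ and $y$ be typical points of two orbit systems, with data $(T,\pi,h)$ and $(\widetilde T,\widetilde\pi,\widetilde h)$. Let $k\in S\cup\{\id\}$ map $\pi x$ to $\widetilde\pi y$ with non-zero derivative. Then there are sequences $n_j,m_j\to\infty$ such that the irreducible algebraic curve
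\[
 C=\big\{\big(h_x^{n_j}(z),\ \widetilde h_y^{m_j}(k(z))\big):z\in\sph\big\}\subset\sph\times\sph
\]
does not depend on $j$.
\end{lemma}

\begin{proof}
Two sets of lower density at least $3/4$ have unbounded intersection. So, for some $\delta\in(0,1)$, there are numbers $t_j\to\infty$ that are $\delta$-good for both $x$ and $y$. Let $n_j,m_j$ be the corresponding times, and $\psi_j,\widetilde\psi_j$ the inverse branches. Both times tend to infinity, by \eqref{E:good}.

Put $\eta=\delta^2/(1+\max\|k'\|)$. By \eqref{E:good}, the image of $\widetilde\psi_j$ contains $B(\widetilde\pi y,\delta^2e^{-t_j})$, and $k\circ\psi_j$ maps $B_j=B(\pi T^{n_j}x,\eta)$ into this ball. Hence, for large $j$,
\[
 \sigma_j=\widetilde h_y^{m_j}\circ k\circ\psi_j=\widetilde\psi_j^{\,-1}\circ k\circ\psi_j
\]
is a symmetry of $E$ on $B_j$. The norms $\|\sigma_j'\|$ are bounded above and away from $0$, uniformly in $j$. Along a subsequence, the centres of the $B_j$ converge to a point of $E$, and the $\sigma_j$ converge near that point to an injective map. By Lemma~\ref{L:levin}, they are eventually equal. The graph of $\sigma_j$ lies in the $j$-th curve, so these curves are eventually equal as well.
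\end{proof}

\section{The proof of Theorem~\ref{T:rigid}}\label{S:rigid}

We continue to write $E=\E(S)$, and we assume in this section that $E$ is not round. The use of B\"ottcher coordinates in the following proof is taken from \cite{St1}.

\begin{proof}[The proof of part~\ref{I:basins}]
Suppose that the statement fails. Since $E$ is forward invariant, it meets a periodic component $A$ of $\F(f)$ that is superattracting or a rotation domain. Replacing $f$ by an iterate, we assume that $f(A)=A$.

In the first case, $E$ contains the superattracting point. In a B\"ottcher coordinate near that point, $f(w)=w^d$ with $d\geq2$. By complete invariance, $E$ is preserved there by multiplication by the $d^n$-th roots of unity, for every $n$. So it is preserved by all rotations. In the second case, $E\cap A$ is preserved by an irrational rotation, and again by all rotations. In both cases $E$ contains a point other than the centre, because it is perfect. Such a point is ruled, which contradicts Lemma~\ref{L:ruled}.
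\end{proof}

For the next two lemmas, assume also that $E=\J(f)$ for some $f\in S$. Then every element of $S$ maps each component of $\F(f)=\sph\setminus E$ properly onto a component.

\begin{lemma}\label{L:attr}
Let $V$ be a component of $\F(f)$. Suppose that $f_1,f_2\in S$ and $k\in S\cup\{\id\}$ all map $V$ onto itself, and that each $f_i$ has an attracting or superattracting fixed point $a_i\in V$. Then $k^{\#}\mu_{f_2}=\mu_{f_1}$.
\end{lemma}

\begin{proof}
By \eqref{E:harm}, $\omega_{a_i}$ is $f_i$-invariant. Suppose that $A=f_i^{-n}(A_n)$ up to a null set, for every $n$. For $z\in V$ we have $f_i^n(z)\to a_i$, and so
\[
 \omega_z(A)-\omega_{a_i}(A)=\omega_{f_i^n(z)}(A_n)-\omega_{a_i}(A_n)\longrightarrow0.
\]
Thus $z\mapsto\omega_z(A)$ is constant, and $\omega_{a_i}(A)\in\{0,1\}$. So $\omega_{a_i}$ is exact. By Result~\ref{R:RR}, $(\partial V,\omega_{a_i},f_i)$ is an orbit system with positive exponent.

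The measure $k_*\omega_{a_1}=\omega_{k(a_1)}$ is equivalent to $\omega_{a_2}$. By Lemma~\ref{L:typical}, $\omega_{a_1}$-almost every $x$ is typical for the first system, is not critical for $k$, and has $k(x)$ typical for the second. Lemma~\ref{L:match} now gives integers $n,m,r,s\geq1$ such that the image $C$ of $(f_1^n,f_2^m\circ k)$ is mapped onto itself by $(z,w)\mapsto(f_1^r(z),f_2^s(w))$.

The normalization of $C$ is a sphere. Let $p_1,p_2$ be its two projections, and $\Phi$ the induced rational self-map. Then
\[
 p_1\circ\Phi=f_1^r\circ p_1,\qquad p_2\circ\Phi=f_2^s\circ p_2.
\]
In particular $\deg\Phi\geq2$, and both measures $p_i^{\#}\mu_{f_i}$ are fixed by $\Phi^{\#}$. By Result~\ref{R:FLM}, they are equal. The parametrization of $C$ lifts to a rational map $\rho$ with $p_1\circ\rho=f_1^n$ and $p_2\circ\rho=f_2^m\circ k$. Applying $\rho^{\#}$ to the identity $p_1^{\#}\mu_{f_1}=p_2^{\#}\mu_{f_2}$ gives the result.
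\end{proof}

\begin{lemma}\label{L:siegel}
Let $V$ be an invariant Siegel disc of $f$. If $k\in S$ maps $V$ bijectively onto itself, then $k$ fixes the centre of $V$.
\end{lemma}

\begin{proof}
As $f$ is injective on $V$, the set $\F(f)$ has another component. So we may choose coordinates in which $V$ is bounded in $\C$. Let $\phi:\D\to V$ be a conformal map sending $0$ to the centre. If $h$ restricts to an automorphism of $V$, write $\widehat h=\phi^{-1}\circ h\circ\phi$. This is a M\"obius transformation, and $\widehat f$ is an irrational rotation. Suppose that $\widehat k(0)\neq0$.
\medskip

\noindent\textbf{Step 1.} \emph{Construction of a family of orbit systems.}

\noindent There are an open arc $I\subset\partial\D$ and constants with $1<\theta\leq|\widehat k'|\leq\Theta$ on $I$. Partition $\partial\D$ into finitely many arcs $I_l$ such that $\widehat f^{\,j_l}(\overline{I_l})\subset I$ for suitable $j_l\geq0$. For an integer $q\geq0$, define
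\[
 h_\zeta=f^q\circ k\circ f^{j_l},\qquad T_q(\zeta)=\widehat{h_\zeta}(\zeta)\qquad(\zeta\in I_l).
\]
Then $\theta\leq|T_q'|\leq\Theta$, with bounds that do \textbf{not} depend on $q$. By Result~\ref{R:LY}, $T_q$ has an absolutely continuous ergodic invariant probability measure $m_q$. Let $\pi\zeta\in\partial V$ be the non-tangential limit of $\phi$ at $\zeta$, which exists almost everywhere. Then $\pi(T_q\zeta)=h_\zeta(\pi\zeta)$, so we have an orbit system for each $q$.
\medskip

\noindent\textbf{Step 2.} \emph{Proving that each of these systems has positive exponent.}

\noindent Since $V$ has finite area, $\int_0^1|\phi'(r\zeta)|^2dr<\infty$ for almost every $\zeta$. For such $\zeta$, the Cauchy--Schwarz inequality gives $|\phi(r\zeta)-\pi\zeta|=O((1-r)^{1/2})$. If $z$ is at a bounded hyperbolic distance from $r\zeta$, Koebe's theorem gives $|\phi(z)-\phi(r\zeta)|=O({\rm dist}(\phi(r\zeta),\partial V))$. Hence
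\begin{equation}\label{E:stolz}
 |\phi(z)-\pi\zeta|=O\big((1-|z|)^{1/2}\big)\quad\text{as $z\to\zeta$ non-tangentially}.
\end{equation}

Let $\gamma_n=\widehat{h^n_\zeta}$ and $z_n=\gamma_n^{-1}(0)$. We have
\[
 \theta^n\leq|\gamma_n'(\zeta)|=\frac{1-|z_n|^2}{|\zeta-z_n|^2}\leq\frac{2}{1-|z_n|},
 \qquad
 \frac{|\gamma_n''(\zeta)|}{|\gamma_n'(\zeta)|^2}=\frac{2|z_n|\,|\zeta-z_n|}{1-|z_n|^2}.
\]
By the chain rule, the second quantity is at most a constant times $\sum_{j\geq0}\theta^{-j}$. So $z_n\to\zeta$ non-tangentially, and \eqref{E:stolz} yields
\begin{equation}\label{E:close}
 |\phi(z_n)-\pi\zeta|=O(\theta^{-n/2}).
\end{equation}

Suppose that the exponent is not positive, and fix $0<\varepsilon<\frac12\log\theta$. Let $b(\zeta)$ be the supremum of $\log\|h_\zeta'\|$ on $B(\pi\zeta,\eta)$. By monotone convergence, $\int b\,dm_q<\varepsilon$ if $\eta$ is small. We take $\eta$ also smaller than the spherical distance from $\phi(0)$ to $\partial V$. For $m_q$-almost every $\zeta$, there is a $c\geq0$ such that $\sum_{i<n}b(T_q^i\zeta)\leq c+\varepsilon n$ for all $n$. By induction on $i\leq n$, the map $h^i_\zeta$ sends $B(\pi\zeta,\eta e^{-c-\varepsilon n})$ into $B(\pi T_q^i\zeta,\eta)$. By \eqref{E:close}, the former ball contains $\phi(z_n)$ for large $n$. But $h^n_\zeta(\phi(z_n))=\phi(0)$, which contradicts the choice of $\eta$.
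\medskip

\noindent\textbf{Step 3.} \emph{Comparing two of the systems.}

\noindent Let $\Delta=\max_l\deg(k\circ f^{j_l})$, and fix $q$ such that
\begin{equation}\label{E:q}
 q\log2>\frac{\log\Delta\,\log\Theta}{\log\theta}.
\end{equation}
We write $h$ for the maps of the system $T_0$, and $\widetilde h$ for those of $T_q$. By Lemma~\ref{L:typical}, the typical points of each system contain a set of positive length. The rotation $\widehat f$ is ergodic. So there is an $i\geq0$ such that, for a set of $\zeta$ of positive length, $\zeta$ is typical for $T_0$ and $\zeta'=\widehat f^{\,i}(\zeta)$ is typical for $T_q$. Since harmonic measure has no atoms, we can choose such a $\zeta$ for which $\pi\zeta$ is not critical for $f^i$.

By Lemma~\ref{L:match}, there are $n_j,m_j\to\infty$ such that the pairs
\[
 u_j=h_\zeta^{n_j},\qquad v_j=\widetilde h_{\zeta'}^{m_j}\circ f^i
\]
all parametrize the same curve $C$. The ratio $\deg v_j/\deg u_j$ depends only on $C$. Hence
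\begin{equation}\label{E:deg}
 2^{qm_j}\leq\deg v_j=O(\deg u_j)=O(\Delta^{n_j}).
\end{equation}
On the other hand, $C$ contains the graph of the automorphism $v_j\circ(u_j|_V)^{-1}$ of $V$. It contains only finitely many such graphs, as its first projection has finite degree. So $\widehat v_j=\beta_j\circ\widehat u_j$, with $\beta_j$ in a finite set of automorphisms of $\D$. Differentiating at $\zeta$, we get $\theta^{n_j}=O(\Theta^{m_j})$. Together with \eqref{E:deg}, this contradicts \eqref{E:q} as $j\to\infty$.
\end{proof}

\begin{proof}[The proof of part~\ref{I:equal}]
By part~\ref{I:basins}, $E=\J(f)$. Replacing $f$ by an iterate, we assume that all periodic components of $\F(f)$ are invariant. There is at least one, since $E\neq\sph$, and each is a superattracting domain or a rotation domain. Put $\mu=\mu_f$ and fix $g\in S$. We claim that
\begin{equation}\label{E:claim}
 \text{for every $N\geq1$ there is a $v\in S$ with }(v\circ g^N)^{\#}\mu=\mu.
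\end{equation}

Fix $N$. For large $n$, the map $f^n\circ g^N$ sends the finite set of invariant components of $\F(f)$ into itself. So some iterate $k$ of it maps one of these components, say $V$, onto itself. The maps $k$, $k^2$ and $f^j\circ k$ all have the form $v\circ g^N$ with $v\in S$. There are four cases.
\begin{enumerate}[label=(\roman*)]
 \item $V$ is superattracting. Lemma~\ref{L:attr}, with $f_1=f_2=f$, gives $k^{\#}\mu=\mu$.
 \item $V$ is a Herman ring. A proper self-map of an annulus of finite modulus is an automorphism, so $k^2$ is a rotation of $V$. It commutes with $f$ on $V$, hence on $\sph$. Thus $(k^2)^{\#}\mu=\mu$.
 \item $V$ is a Siegel disc on which $k$ is injective. By Lemma~\ref{L:siegel}, $k$ is a rotation of $V$. As in (ii), $k^{\#}\mu=\mu$.
 \item $V$ is a Siegel disc on which $k$ is not injective. We treat this case below.
\end{enumerate}

In case (iv), identify $V$ with $\D$ so that $f$ is an irrational rotation. Then $k$ is a Blaschke product of degree at least $2$. The function $|k(z)|-|z|$ is non-negative at $0$ and non-positive at a zero of $k$. So it vanishes somewhere in $\D$, and $e^{i\alpha}k$ has a fixed point in $\D$ for some real $\alpha$. By the Schwarz lemma this fixed point is attracting or superattracting, so it persists under small changes of $\alpha$. Hence there are $j,l\geq1$ such that both $f_1=f^j\circ k$ and $f_2=f^l\circ f_1$ have such a fixed point in $V$. Apply Lemma~\ref{L:attr} with the identity as the third map. It gives $\mu_{f_1}=\mu_{f_2}=:\nu$, and so
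\[
 f_1^{\#}\nu=\nu=f_2^{\#}\nu=f_1^{\#}\big((f^l)^{\#}\nu\big).
\]
Pushing forward by $f_1$, we obtain $(f^l)^{\#}\nu=\nu$. Thus $\nu=\mu$ and $f_1^{\#}\mu=\mu$. This proves \eqref{E:claim}.

By \eqref{E:claim} and Lemma~\ref{L:mass}, every wandering disc of $g$ has $\mu$-measure zero. It is therefore disjoint from the support $E$ of $\mu$. Suppose now that $E\neq\J(g)$. By part~\ref{I:basins} and forward invariance, $E$ meets a periodic component $A$ of $\F(g)$ in the basin of a linearly attracting or parabolic cycle. As $E$ is perfect, $E\cap A$ is not discrete. By Lemma~\ref{L:wander}, some point of $E$ is the centre of a wandering disc of $g$. This contradiction completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{T:main} and its corollaries}\label{S:main}

\begin{proof}[The proof of Theorem~\ref{T:main}]
If $f$ is dissipative, Theorem~\ref{T:counter}\ref{I:conj} with $g=f$ gives a counterexample containing $f$. Suppose that $f$ is not dissipative, that $f\in S$, and that $\E(S)$ is not round. By Theorem~\ref{T:rigid}\ref{I:equal}, all elements of $S$ have the same Julia set.
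\end{proof}

\begin{proof}[The proof of Corollary~\ref{C:pcf}]
Every cycle of a postcritically finite map is repelling or superattracting \cite{Milnor}. Such a map is therefore not dissipative.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{C:moebius}]
The first assertion follows from Theorem~\ref{T:counter}\ref{I:conj}. For the second, we may assume that $f$ is not dissipative, since the roles of $f$ and $g$ are exchanged on replacing $M$ by $M^{-1}$. We may also assume that $\J(f)\neq\sph$, as the set in question is otherwise empty. Let $K$ be the circle containing $\J(f)$ if there is one, and let $K=\J(f)$ if there is none. Then $K$ is closed and nowhere dense.

By Theorem~\ref{T:rigid}, if the completely invariant Julia set of $\langle f,M\circ g\circ M^{-1}\rangle$ is not $\sph$, then it is contained in $K$. It also contains $M(z_0)$, where $z_0$ is any chosen point of $\J(g)$. The map $M\mapsto M(z_0)$ is continuous and open, so the preimage of $K$ under it is nowhere dense.
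\end{proof}

\begin{remark}
All the counterexamples constructed here have disconnected $\E(S)$. We do not address whether Conjecture~\ref{Cj:SSS} becomes true under the extra hypothesis that $\E(S)$ is connected.
\end{remark}

\end{document}
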